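\documentclass[aps,prl,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{All Bethe-solvable systems of contact-interacting particles in a hard-wall box,\\ and solvable few-body problems of types $\tilde E_6$, $\tilde E_7$, $\tilde E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider any number of one-dimensional particles in a hard-wall box, with arbitrary masses and arbitrary pairwise contact couplings: attractive, repulsive, zero or infinite. Suppose that the ground state alone has Bethe form, or that there is one differential integral of motion besides the polynomials in the energy. We prove that a connected system is then an equal-mass multicomponent gas, a pair with mass ratio $3:1$, or the hard-core system with masses $6:2:1:3$ found by Olshanii and Jackson. We also construct exactly solvable systems of five, six and seven hard bodies governed by the branching diagrams $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$. One body in each moves in a plane, and we prove that bodies moving on lines do not suffice.
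\end{abstract}

\maketitle

\textit{Introduction}.---
Particles with contact interactions can be solved by Bethe Ansatz when their planes of contact fit into a kaleidoscope, the mirror system of a reflection group \cite{gaudin,mcguire}. The classical examples have equal masses \cite{gaudin,multi}. Olshanii and Jackson \cite{OJ} showed that four hard-core particles with masses $6:2:1:3$ in a box realize the group $\tilde F_4$, and they found the spectrum and four integrals of motion. Other unbranched Coxeter diagrams were later realized on a line and in a harmonic trap \cite{later,cannon}. Liu, Qi, Zhang and Chen \cite{liu} solved two particles with mass ratio $3:1$ in a box at any finite coupling. Their system violates what had been regarded as a necessary condition for solvability, and its explanation required the Asymmetric Bethe Ansatz \cite{ABA}.

Less is known about where the list ends. The Ansatz has been found to fail for other two-body mass ratios \cite{liu,qiu}, and unequal couplings cause three-body diffraction \cite{mcguire,lamacraft}. For purely Dirichlet problems, a polytope whose ground state extends analytically to the whole space is an alcove, that is, a cell of a kaleidoscope \cite{rowlett}. Whether the branching diagrams $\tilde E_{6,7,8}$ describe any physical few-body system was left open in \cite{OJ}.

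Here we determine the full list in a box, for every particle number, all masses and all couplings (Theorem~\ref{main}). The solvable members were known; the new content is that there are no others, even under very weak definitions of solvability. In particular, $6:2:1:3$ is the only connected example with more than two particles and unequal masses. We then realize $\tilde E_{6,7,8}$ by two-body hard-core contacts (Theorem~\ref{E}), and show that the one extra ingredient used is necessary (Theorem~\ref{nogo}).

\medskip
\textit{The particle problem and its mirrors}.---
Let $N\ge2$, $\hbar=1$, and
\begin{equation}
H=-\sum_{i=1}^N\frac1{2m_i}\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}g_{ij}\,\delta(x_i-x_j),\qquad 0<x_i<L,
\end{equation}
with $m_i>0$ and $g_{ij}\in\mathbb R\cup\{+\infty\}$. Wave functions vanish at the ends of the box and on the planes $x_i=x_j$ with $g_{ij}=\infty$. These planes cut the cube into convex polytopes that do not communicate. We fix one of them, $P$.

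Write $i\prec j$ if $x_i<x_j$ throughout $P$. For such a pair we may, and do, set $g_{ij}=\infty$. We assume that the graph of pairs with $g_{ij}\ne0$ is \emph{connected}; otherwise the problem separates into smaller ones. A \emph{queue} is a set of particles that is totally ordered by $\prec$, none of which is comparable with a particle outside the set.

In the coordinates $y_i=\sqrt{2m_i}\,x_i$,
\[
H=-\Delta+\sum c_{ij}\delta_{ij},\qquad c_{ij}=g_{ij}\sqrt{2m_im_j/(m_i+m_j)},
\]
where $\delta_{ij}$ is surface measure on $x_i=x_j$, and the sum is over the planes that cross $P$. We call these planes \emph{mirrors} and the facets of $P$ \emph{walls}. The mirrors cut $P$ into \emph{sectors}. The operator is defined by its quadratic form on $H^1_0(P)$ and has discrete spectrum.

A \emph{solution} will mean a local weak solution of $Hu=Eu$ that vanishes on the walls. Near a point lying on just one wall or mirror, a solution is smooth up to that plane from each side. At a mirror it obeys the \emph{matching conditions}: $u$ is continuous, and its normal derivative jumps by $c_{ij}u$. Let $F=\frac12\sum c_{ij}d_{ij}$, where $d_{ij}$ is the distance to the mirror. Then $v=e^{-F}u$ satisfies an equation with bounded coefficients,
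\begin{equation}\label{gauge}
\Delta v+2\nabla F\cdot\nabla v+(|\nabla F|^2+E)v=0 .
\end{equation}
Hence $v\in H^2_{\rm loc}(P)$, and nonnegative solutions obey Harnack's inequality, uniformly on small balls \cite{GT}. In particular, the ground state is unique and strictly positive in $P$.

For three particles $i,j,k$, the wedge in which $i$ lies between the other two has the acute angle $\beta_i$ given by \cite{mcguire}
\begin{equation}\label{angle}
\tan\beta_i=m_i\sqrt{\frac{m_i+m_j+m_k}{m_im_jm_k}},\qquad \beta_i+\beta_j+\beta_k=\pi .
\end{equation}
An end of the box counts as a neighbor of infinite mass.

Let $G\subset O(N)$ be generated by the linear reflections parallel to the walls and to the mirrors with $c_{ij}\neq0$. Their normals span $\mathbb R^N$, and two normals that involve a common particle are not orthogonal. Connectedness therefore makes $G$ irreducible.

A function is \emph{piecewise smooth} if it is $C^\infty$ on the closure of every sector. A \emph{Bethe state} is an eigenstate that is, in every sector, a finite sum of plane waves; complex momenta and polynomial amplitudes are allowed. An \emph{integral of motion} is an operator that maps every eigenspace of $H$ into itself and acts in each sector as a differential operator. Its coefficients may be arbitrary piecewise smooth functions.

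\begin{theorem}\label{main}
For a connected system the following are equivalent.
\begin{itemize}
\item[(a)] Up to relabeling and reflection of the box, one of the following holds.
\begin{itemize}
\item[(A)] All masses are equal, the particles form one or more queues, and all pairs from different queues have the same finite nonzero coupling.
\item[(B)] $N=2$, the mass ratio is $3:1$, and the coupling is nonzero, possibly infinite.
\item[(C)] $N=4$, and the particles form one queue with masses $6:2:1:3$.
\end{itemize}
\item[(b)] Every eigenstate is a Bethe state.
\item[(c)] The ground state is piecewise smooth.
\item[(d)] There are $N$ commuting, algebraically independent integrals of motion.
\item[(e)] There is an integral of motion that is not a polynomial in $H$.
\end{itemize}
If all couplings are infinite, these conditions are also equivalent to the existence of one Bethe state, of any energy.
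\end{theorem}

The implications (b)$\Rightarrow$(c) and (d)$\Rightarrow$(e) are immediate. The next three sections prove the rest.

\medskip
\textit{Periodic tiling and the eigenstates of the listed systems}.---
Assume (a). We unfold the problem as in \cite{ABA}. In each case $P$ is a fundamental domain for the group $\Gamma$ generated by reflections in its walls. Moreover, $\Gamma$ lies in an affine reflection group $W$ with an invariant family $\mathcal M$ of reflecting planes, whose members crossing $P$ are exactly our mirrors:
\begin{itemize}
\item For a single queue, $P$ is an alcove of $\tilde C_N$, $\tilde G_2$ or $\tilde F_4$, by (\ref{angle}). Take $W=\Gamma$ and $\mathcal M=\emptyset$.
\item For (A) with several queues, take $W=\tilde C_N$ and the planes $x_i\pm x_j\in2L\mathbb Z$.
\item For (B) with finite coupling, $P$ is similar to $(0,1)\times(0,\sqrt3)$. Take the lines of the triangular lattice generated by $(2,0)$ and $(1,\sqrt3)$, with symmetry group $W=\tilde G_2$.
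\end{itemize}
The $\Gamma$-odd extension of an eigenstate is then a solution on $\mathbb R^N$ with one coupling $c$ on all planes of $\mathcal M$.

We claim that such solutions are smooth on the closed cells of $\mathcal M$. Work in a ball, centered at a new origin, that meets only planes through its center. Choose a unit normal $n$ for each of these planes, with reflection $s_n$. For a vector $\xi$, consider the Dunkl-type operator (cf.\ \cite{dunkl})
\[
D_\xi u(y)=\partial_\xi u(y)-\frac c2\sum_n(n\cdot\xi)\,{\rm sgn}(n\cdot y)\,u(s_ny),
\]
with the derivative taken cell by cell. By (\ref{gauge}), $D_\xi u$ is locally $H^1$ on each cell, up to the planes, and it solves the Helmholtz equation there.

To check the matching conditions at a generic point of a plane, let $\nu$ be the normal coordinate. Tangential derivatives of $u$ obey the conditions, and so do the functions $u\circ s_n$. What remains is a multiple of $h=u'(\nu)-\frac c2{\rm sgn}(\nu)u(-\nu)$. This function is continuous, with $h(0)=\frac12[u'(0^+)+u'(0^-)]$. The Helmholtz equation gives $u''(0^+)=u''(0^-)$, so $h'$ jumps by $c\,h(0)$, as required.

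Intersections of planes have zero $H^1$ capacity, so $D_\xi u$ is again a solution. Thus, if all solutions are locally $H^l$ on the cells, so are their first derivatives. The claim follows by induction.

The group $G$ is now finite, of type $C_N$, $G_2$ or $F_4$. Let $w$ be a $G$-invariant polynomial. It is even in the momentum normal to any wall or mirror. On solutions of the Helmholtz equation, $w(-i\nabla)$ therefore acts as an operator tangential to that plane, and it preserves the boundary and matching conditions. Since the eigenstates are piecewise smooth, it preserves each eigenspace. The $N$ basic invariants $w_1,\dots,w_N$ of $G$ \cite{humphreys} give (d).

Eigenspaces are finite-dimensional, so an eigenstate $\psi$ is annihilated by a nonzero polynomial in each $w_l(-i\nabla)$. The ring of all polynomials is a finite module over the invariants. Hence the derivatives of $\psi$ span a finite-dimensional space in each sector, and $\psi$ is a Bethe state. This gives (b).

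\medskip
\textit{Identifying the masses and couplings from the ground state}.---
We use the obstructions that normally produce logarithms in corner expansions \cite{kondratiev}. Positivity ensures that they cannot be avoided by the vanishing of a leading coefficient.

\begin{lemma}\label{lead}
Let $u$ be a piecewise smooth solution near $y_0\in\overline P$, positive in $P$. Its lowest Taylor term at $y_0$ is a homogeneous harmonic polynomial, positive on the tangent cone of $P$ and zero on the boundary of that cone. Up to a factor, the cone has only one homogeneous harmonic function with these properties.
\end{lemma}

\textit{Proof}. For a direction $e$ inside the cone, Harnack's inequality gives $u(y_0+\epsilon e)\ge C^{-1}u(y_0+2\epsilon e)$. So $u$ vanishes only to finite order. Let $d$ be the lowest degree that occurs in any sector. The terms of degree $d$ are harmonic. They match across mirrors together with their normal derivatives, because the jump involves the terms of degree $d-1$. They therefore form a single harmonic polynomial. It is nonnegative on the cone, hence positive, and it vanishes on the boundary. Its restriction to the unit sphere is the lowest Dirichlet eigenfunction of the spherical section of the cone, which is unique. $\square$

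An \emph{edge} is an $(N-2)$-dimensional part of $\overline P$ on which three particles coincide, or two particles touch the same end of the box. Steps 1--5 use only the following consequence of (c):
\begin{quote}
(S) Every edge has a generic point near which there is a positive, piecewise smooth solution.
\end{quote}
Take polar coordinates $(r,\theta)$ across the edge and coordinates $t$ along it. The mirrors become rays $\theta=\theta_l$ with couplings $c_l$. The Taylor expansion $u\sim\sum r^df_d(\theta,t)$ obeys
\begin{equation}\label{rec}
(\partial_\theta^2+d^2)f_d=\sum_lc_l\,f_{d-1}(\theta_l,t)\,\delta(\theta-\theta_l)-(\Delta_t+E)f_{d-2},
\end{equation}
with Dirichlet or periodic conditions in $\theta$. The right side must be orthogonal to the kernel of $\partial_\theta^2+d^2$. Below, $a=a(t)>0$ is the leading coefficient supplied by Lemma~\ref{lead}.

\textit{Step 1: the hard cores}. In a wedge of angle $\alpha$, the leading term is $a\,r^{\pi/\alpha}\sin(\pi\theta/\alpha)$. Hence $\pi/\alpha$ is an integer.

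Suppose that $i$ has two immediate successors $j,k$ in the order $\prec$. No other particle lies between two of these three in that order. We can therefore make them coincide, with their remaining predecessors on the left and all other particles on the right. This is an edge. The gradients of $x_j-x_i$ and $x_k-x_i$ have positive inner product, so $\pi/2<\alpha<\pi$, which is impossible. Two immediate predecessors are excluded in the same way. Thus the particles split into queues.

The configuration space of a queue with at least two particles is a simplex. Consecutive facets meet at the angles (\ref{angle}), and all other pairs of facets are orthogonal. Since the angles are submultiples of $\pi$, this is a Euclidean Coxeter simplex whose diagram is a path. By their classification \cite{humphreys}, the labels are $(4,3,\dots,3,4)$, $(3,6)$ or $(3,3,4,3)$, up to reversal. Formula (\ref{angle}) determines the successive mass ratios from the angles. The masses in a queue are therefore equal, or $3:1$, or $6:2:1:3$.

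\textit{Step 2: two particles at an end of the box}. Let $i,k$ be the first particles of two queues, or both the last, with $c=c_{ik}\ne0$. The wedge is $0<\theta<\pi/2$, and it contains one ray $\theta_0$, with $\tan^2\theta_0=m_k/m_i$. Here $f_2=a\sin2\theta$. By (\ref{rec}), $f_3$ is a multiple of $\sin3\theta$ for $\theta<\theta_0$ and of $\cos3\theta$ for $\theta>\theta_0$, and
\[
f_3(\theta_0)=-\tfrac16\,ca\sin2\theta_0\sin6\theta_0 .
\]
Pairing the equation for $f_4$ with $\sin4\theta$ gives $\sin4\theta_0\sin6\theta_0=0$. Hence
\begin{equation}\label{ratio}
m_k/m_i\in\{\tfrac13,\,1,\,3\}.
\end{equation}

\textit{Step 3: a particle passing a hard-core pair}. Let $i\prec j$ be neighbors in a queue, and let $k$ belong to another queue. The wedge is $0<\theta<\pi$, with rays at $\beta_i$ and $\pi-\beta_j$ carrying $c_{ik}$ and $c_{jk}$. Here $f_1=a\sin\theta$. Pairing the equation for $f_2$ with $\sin2\theta$ gives
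\begin{equation}\label{half}
c_{ik}\sin\beta_i\sin2\beta_i=c_{jk}\sin\beta_j\sin2\beta_j=:K .
\end{equation}
So either two queues do not interact, or every particle of one interacts with every particle of the other. Assume the latter, so that $K\ne0$.

Write $f_2=b(t)\sin2\theta+a(t)h(\theta)$, where $h$ is a fixed particular solution. Pair the equation for $f_3$ with $\sin3\theta$, and use $\sin3\beta=(3-4\sin^2\beta)\sin\beta$. The result is
\begin{equation}\label{third}
4K(\sin^2\beta_j-\sin^2\beta_i)\,b+\big[c_{ik}h(\beta_i)\sin3\beta_i+c_{jk}h(\pi-\beta_j)\sin3\beta_j\big]a=0 .
\end{equation}

Suppose $m_i=m_j$. Then $\beta_i=\beta_j=\beta\in(\pi/4,\pi/2)$ and $c_{ik}=c_{jk}=c$. Choose $h$ symmetric about $\pi/2$. It is a multiple of $\sin2\theta$ on $(0,\beta)$ and of $\cos2\theta$ on $(\beta,\pi-\beta)$, and $h(\beta)=-\frac c4\sin\beta\sin4\beta\ne0$. Now (\ref{third}) forces $\beta=\pi/3$. Thus
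\begin{equation}\label{equal}
m_i=m_j\quad\Longrightarrow\quad m_k=m_i .
\end{equation}

\textit{Step 4: three particles from different queues}. The transverse plane contains three full lines, at angles $\theta_1,\theta_2,\theta_3$. We have $f_0=a$ and
\begin{equation}\label{f1}
f_1=\frac a2\sum_{l=1}^3c_l|\sin(\theta-\theta_l)|+b_1\cos\theta+b_2\sin\theta .
\end{equation}
Pair the equation for $f_2$ with $e^{2i\theta}$. The terms with $b_1,b_2$ cancel between opposite rays. If $\phi_i$ is the direction of the bisector of a wedge of angle $\beta_i$, the remaining terms give
\[
\sum_{\rm cyclic}c_{ij}c_{ik}\sin2\beta_i\,(\cos2\phi_i,\ \sin2\phi_i)=0 .
\]
The three unit vectors are separated by the angles $\pi-\beta_i$, $\pi-\beta_j$, $\pi-\beta_k$. Their only linear relation has coefficients proportional to $\sin\beta_i,\sin\beta_j,\sin\beta_k$. Hence
\begin{equation}\label{triple}
c_{ij}c_{ik}\cos\beta_i=c_{ij}c_{jk}\cos\beta_j=c_{ik}c_{jk}\cos\beta_k .
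\end{equation}
In particular, if two of the couplings are nonzero, so is the third. With Step 3 and connectedness, this shows that \emph{all pairs from different queues interact}.

\textit{Step 5: what remains}. If there is one queue, or if $N=2$, Steps 1 and 2 give (a). If all masses are equal, (\ref{half}) and (\ref{triple}) make all finite couplings equal, which gives (A). In every other case $N\ge3$ and, after a possible reflection of the box, one of the following occurs.
\begin{itemize}
\item[(R1)] A queue begins with $i\prec j$, where $m_i=3m_j$, and another queue begins with $k$, where $m_k/m_i\in\{\frac13,1,3\}$.
\item[(R2)] Three queues begin with $i,j,k$, where $m_i=m_j$ and $m_k/m_i\in\{\frac13,3\}$.
\end{itemize}
Indeed, a queue with unequal masses gives (R1), by Step 1 and (\ref{ratio}). If there is no such queue, (\ref{equal}) shows that all queues are single particles. Three of them whose masses are not all equal then give (R2), because (\ref{ratio}) does not allow three distinct masses.

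\textit{Step 6: three particles at an end of the box}. Now let $u$ be the ground state and assume (c). We exclude (R1) and (R2) by following the edge $x_i=x_j=x_k$ to the end of the box. Measure $\theta$ from the plane $x_i=x_j$. On the half-plane $\theta=0$, let $\varphi$ be the normal derivative of $u$ in case (R1), and $u$ itself in case (R2). We first show that, at generic points of the edge,
\begin{equation}\label{robin}
\partial_r\varphi=C\varphi ,
\end{equation}
where $C$ depends only on the masses and couplings.

In case (R1) we have $\beta_i\ne\beta_j$, so (\ref{third}) makes $b$ a fixed multiple of $a$. Since $\varphi=a+r\,[2b+ah'(0)]+O(r^2)$, this proves (\ref{robin}).

In case (R2) the lines lie at $0$ and $\pm\beta$, with $\pi/4<\beta<\pi/2$ and $\beta\ne\pi/3$. By (\ref{triple}), their couplings are $c_0,c,c$, with $c\cos2\beta=-c_0\cos\beta$. Pair the equation for $f_3$ with $\cos3\theta$. The term containing $f_1$ contributes nothing. Only the part of $f_2$ that is odd under $\theta\to\theta+\pi$ and even under $\theta\to-\theta$ contributes. By (\ref{rec}) and (\ref{f1}), this part is
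\[
f(\theta)=\frac{b_1}2\sum_{l=1}^3c_l\cos\theta_l\,|\sin(\theta-\theta_l)|\cos(\theta-\theta_l).
\]
We find $f(0)=b_1c\sin\beta\cos^2\beta$ and $f(\pm\beta)=-\frac12b_1c_0\sin\beta\cos\beta\cos2\beta$. The orthogonality condition reads
\[
0=c_0f(0)+2cf(\beta)\cos3\beta=b_1\,c\,c_0\sin\beta\cos\beta\sin2\beta\sin3\beta .
\]
Hence $b_1=0$, and (\ref{f1}) proves (\ref{robin}).

Apply Lemma~\ref{lead} at a point where $x_i=x_j=x_k=0$ and the other particles occupy distinct interior positions. In case (R2) the leading term of $u$ is a multiple of $x_ix_jx_k$. In case (R1) it is a multiple of $x_k\,{\rm Im}\,\zeta^3$, where $\zeta$ is a complex coordinate in the wedge $0<x_i<x_j$, whose angle is $\pi/3$. In both cases $\varphi$ has leading term $As^2x_k$, where $s=x_i=x_j$ and $A\ne0$.

The vector $\partial_r$ is a nonzero multiple of $m_k\partial_s-(m_i+m_j)\partial_{x_k}$. At $s=x_k=\epsilon$ we therefore have
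\[
\varphi=O(\epsilon^3),\qquad \partial_r\varphi=A'(2m_k-m_i-m_j)\,\epsilon^2+O(\epsilon^3),\qquad A'\ne0 .
\]
Equation (\ref{robin}) forces $2m_k=m_i+m_j$. This gives $m_k/m_i=2/3$ in case (R1) and $m_k=m_i$ in case (R2). Both are contradictions, so (c)$\Rightarrow$(a).

\textit{Step 7: one excited state of a hard-core system}. Let all couplings be infinite, and let $\psi$ be any Bethe state. It extends analytically to $\mathbb R^N$ and, by the reflection principle, is odd about each wall. It thus vanishes on every reflecting plane of the group $\Gamma$ generated by the walls.

These planes form a locally finite family. Otherwise a sequence of them would converge to a plane, $\psi$ would have accumulating zeros on almost every line, and $\psi$ would vanish identically. So $\Gamma$ is a discrete reflection group with bounded chambers, hence an affine Weyl group. The only acute angles between its planes are $\pi/3$, $\pi/4$ and $\pi/6$. The last paragraph of Step 1 now gives (a).

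\medskip
\textit{Integrals of motion}.---
It remains to prove (e)$\Rightarrow$(a). Let $I$ be an integral of motion of order $q$, and let $\mathcal D$ be the intersection of the domains of all powers of $H$.

\textit{$I$ preserves $\mathcal D$ and commutes with $H$ there}. Let $H\psi=E\psi$ and $\Lambda=(1+|E|)^{1/2}$. Since $I\psi$ lies in the same eigenspace, $\|I\psi\|_{H^1}\le C\Lambda\|I\psi\|$. By the trace inequality, the integral of $|I\psi|^2$ over the $\epsilon$-neighborhood of the walls and mirrors is at most $C'\epsilon\Lambda\|I\psi\|^2$. Take $\epsilon=1/(2C'\Lambda)$, and use interior estimates for the Helmholtz equation outside that neighborhood. This gives $\|I\psi\|\le C''\Lambda^q\|\psi\|$. The assertion follows by expansion in eigenspaces.

We shall apply this to local solutions $U(z)e^{i\kappa\cdot t}$, where $z$ is transverse to a wall, mirror or edge, and $t$ runs along it. Near a generic point, such a solution agrees with an element of $\mathcal D$. To see this, multiply it by cutoffs $\chi(z)\eta(t)$ equal to one near that point. For an edge, choose $\chi$ to depend, near each ray, only on the coordinate along that ray. Near the rays, powers of $H$ then produce only tangential derivatives of $U$, and these obey the boundary and matching conditions.

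\begin{lemma}\label{const}
Every integral of motion equals $w(-i\nabla)$ for one $G$-invariant polynomial $w$.
\end{lemma}

\textit{Proof}. Write $Ie^{ik\cdot y}=\sigma(y,k)e^{ik\cdot y}$ in each sector, and let $p$ be the part of $\sigma$ of degree $q$ in $k$. Since $[I,\Delta]=0$ in each sector, $k\cdot\nabla_yp=0$.

Place the origin on a wall with reflection $s$. Applying $I$ to $e^{ik\cdot y}-e^{isk\cdot y}$ gives $p(y,sk)=p(y,k)$ on that wall.

At a mirror with coupling $c$ and normal coordinate $\nu$, apply $I$ to the scattering solution. It equals $e^{ik\cdot y}+Re^{isk\cdot y}$ for $\nu<0$ and $Te^{ik\cdot y}$ for $\nu>0$, where $R=c/(2ik_\nu-c)$ and $T=1+R$. With subscripts for the two sides, the matching conditions give
\begin{align*}
T\sigma_+(k)-\sigma_-(k)-R\sigma_-(sk)&=0,\\
cT[\sigma_-(sk)-\sigma_+(k)]+\partial_\nu[T\sigma_+(k)-\sigma_-(k)-R\sigma_-(sk)]&=0 .
\end{align*}
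Let $k\to\infty$ along a ray transverse to the mirror. The first identity gives $p_+=p_-$ on the mirror. Together with $k\cdot\nabla_yp_\pm=0$, this gives $\partial_\nu p_+=\partial_\nu p_-$. The second identity then gives $c\,[p(y,sk)-p(y,k)]=0$.

Thus $p$ is conserved by the classical billiard flow $\Phi_\tau$ in $P$. It must be independent of $y$ (cf.\ \cite{smirnov}). Indeed, almost every trajectory avoids all intersections of walls and mirrors. Near such a trajectory, $\Phi_\tau$ is the map $(y,k)\mapsto(y+\tau k,k)$ followed by a fixed isometry. Differentiating $p=p\circ\Phi_\tau$ gives
\[
|\nabla_kp-\tau\nabla_yp|=|(\nabla_kp)\circ\Phi_\tau| .
\]
The right side is bounded in $\tau$, so $\nabla_yp=0$.

Hence $p$ is one $G$-invariant polynomial. The operator $I-p(-i\nabla)$ has lower order, commutes with $\Delta$, and preserves the boundary and matching conditions of our test waves. Only these properties were used, so induction on the order finishes the proof. $\square$

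Assume (e), so that $w$ is not a polynomial in $|k|^2$. An infinite irreducible group generated by orthogonal reflections is dense in $O(N)$ \cite{EP}. The group generated by all reflections preserving $w$ contains $G$ and is not dense, so it is finite. In particular, $G$ is finite, and $w$ is not invariant under all rotations about any edge.

We deduce (S). Consider an edge lying on a wall or on a mirror with nonzero coupling; at other edges a constant is a solution. Measure the transverse polar angle $\vartheta$ of $k$ from that plane. For some real $\kappa$ and some $\rho>0$, the function $w(\rho\cos\vartheta,\rho\sin\vartheta,\kappa)$ is an even trigonometric polynomial of degree $M\ge1$. Modulo $k_1^2+k_2^2-\rho^2$, the polynomial $w(k_1,k_2,\kappa)$ therefore equals a polynomial $Q$ whose leading part is a nonzero multiple of
\[
(k_1+ik_2)^M+(k_1-ik_2)^M .
\]
This has no common zero with $k_1^2+k_2^2$ in $\mathbb C^2\setminus\{0\}$.

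The transverse two-dimensional problem has a positive solution $U$ of energy $\rho^2$ near the origin. To construct it, intersect the transverse section of $P$ with a disk so small that the Dirichlet form at this energy is coercive, and prescribe nonzero nonnegative data on the arc. Testing against the negative part gives $U\ge0$, and Harnack's inequality gives $U>0$.

Apply powers of $I$ to $Ue^{i\kappa\cdot t}$. For every $l$, the function $Q(-i\nabla)^{2l}U$ is then square integrable near the origin in each sector. The same holds for $\Delta^{lM}U$, which is a multiple of $U$.

We now use the Aronszajn--Smith inequality \cite{smith}. Let $Q_1,Q_2$ be constant-coefficient operators of order $m$ whose principal symbols have no common nonzero complex zero. On a bounded Lipschitz domain, every $U\in H^m$ satisfies
\[
\|U\|_{H^m}\le C\,(\|Q_1U\|+\|Q_2U\|+\|U\|).
\]
Take a small triangle cut from the tip of a sector, translate it into the interior of the sector, and apply the inequality with $m=2lM$. The constant does not depend on the translation. Letting the translation tend to zero shows that $U\in H^{2lM}$ on the triangle, for every $l$. So $U$ is piecewise smooth. Regarded as a function independent of $t$, it establishes (S).

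By Step 5, it remains to exclude (R1) and (R2). In a finite irreducible reflection group of rank at least three, the product of two reflections has order at most five \cite{humphreys}. If $m_k/m_i\in\{\frac13,3\}$, the mirror $x_i=x_k$ meets the wall $x_i=0$ or the wall $x_k=0$ at the angle $\pi/6$, which gives order six. The only other possibility is (R1) with $m_i=m_k=3m_j$. There $\cos\beta_j=3/4$, so $\beta_j$ is not a multiple of $\pi/3$, $\pi/4$ or $\pi/5$. Both possibilities contradict the finiteness of $G$. This completes the proof of Theorem~\ref{main}. $\square$

The proof also identifies the whole algebra of integrals of motion. It consists of the $G$-invariant polynomials in the momenta in cases (A)--(C), and of the polynomials in $H$ in every other case.

\medskip
\textit{The few-body problems generated by $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$}.---
Place a row of hard blocks in a horizontal channel closed at both ends, leaving a free length $L$. All blocks slide horizontally. One of them, the \emph{wedge}, can also move vertically, without rotating. Its left face is inclined and fits under a matching face of its left neighbor, so that raising the wedge by $h$ uses up a length $\gamma h$ of the channel.

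Below the wedge is either the floor or one more block, which slides vertically above a fixed stop. The faces are large compared with $L$, so no other contacts occur. Every interaction is a hard-core contact between two bodies, or between a body and a fixed wall.

\begin{theorem}\label{E}
For the following parameters, with the wedge marked by an asterisk, the configuration space is an alcove of the indicated group.
\[
\begin{array}{c|c|c|c|c}
&\text{masses, left to right}&\text{below the wedge}&\gamma^2&m_1L^2E_{\rm ground}/\pi^2\\ \hline
\tilde E_6&3:1:1^*:3&\text{a block of mass }3&1&78\\
\tilde E_7&6:2:1:1^*:2:6&\text{the floor}&2/3&399/2\\
\tilde E_8&60:20:10:6:4:5^*:15&\text{the floor}&3/4&620
\end{array}
\]
Here $m_1$ is the leftmost mass. If $\mathsf C$ is the Cartan matrix of $E_d$, $d=6,7,8$, the complete spectrum, with multiplicities, is
\begin{equation}\label{spec}
E_{\mathbf n}=\frac{\pi^2}{m_1L^2}\,\mathbf n^{\top}\mathsf C^{-1}\mathbf n,\qquad \mathbf n\in\{1,2,\dots\}^d .
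\end{equation}
Every eigenstate is a finite sum of plane waves, and there are $d$ independent commuting integrals of motion.
\end{theorem}

\textit{Proof}. Divide the coordinates into three arms: the blocks to the left of the wedge, the remaining horizontal coordinates, and the vertical coordinates. These arms contain $s-1$ coordinates each, where $(s_1,s_2,s_3)$ is $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. In all three cases $\sum_l1/s_l=1$.

Number each arm from its fixed end. Let $\xi_{l,j}$ be the displacement from close packing against that end, multiplied by $\gamma$ in the vertical arm. The configuration space is
\[
0=\xi_{l,0}<\xi_{l,1}<\dots<\xi_{l,s_l-1}\quad(l=1,2,3),\qquad \sum_l\xi_{l,s_l-1}<L .
\]
The rescaling divides the vertical masses by $\gamma^2$. The table then says that the mass belonging to $\xi_{l,j}$ is
\[
\frac{\mu\,s_l^2}{j(j+1)},\qquad \mu=\frac{2m_1}{s_1^2}.
\]
Each arm thus carries the mass sequence of the quantum Galilean cannon \cite{cannon}.

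The configuration space is the simplex on which the following affine functions are positive:
\[
\alpha_{l,j}=\frac{s_l}{j}(\xi_{l,j}-\xi_{l,j-1}),\qquad \alpha_*=L-\sum_l\xi_{l,s_l-1}.
\]
Compute inner products of their gradients, weighting each coordinate by $\mu$ divided by its mass:
\[
|\alpha_{l,j}|^2=\frac{j(j+1)+j(j-1)}{j^2}=2,\qquad |\alpha_*|^2=\sum_l\frac{s_l-1}{s_l}=2,\qquad
\alpha_{l,j}\cdot\alpha_{l,j+1}=\alpha_*\cdot\alpha_{l,s_l-1}=-1 .
\]
All other products vanish. This is the Cartan matrix of $\tilde E_d$, with $\alpha_*$ at the branch point.

The identity $s_1\alpha_*+\sum_{l,j}(s_1j/s_l)\,\alpha_{l,j}=s_1L$ shows that the functions $\alpha/(s_1L)$ are the standard affine simple roots, with $\alpha_{1,1}$ as the added node. In the corresponding standard coordinates $z$, in which roots have squared length $2$,
\[
H=-\frac{\Delta_z}{2\mu s_1^2L^2}=-\frac{\Delta_z}{4m_1L^2}.
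\]
A complete orthogonal system of Dirichlet eigenfunctions of the alcove is \cite{berard}
\[
\psi_{\mathbf n}(z)=\sum_{g\in W(E_d)}\det(g)\,e^{2\pi i\,(g\lambda)\cdot z},\qquad \lambda=\sum_jn_j\omega_j,\quad n_j\ge1,
\]
where $\omega_j$ are the fundamental weights. Since $|\lambda|^2=\mathbf n^\top\mathsf C^{-1}\mathbf n$, this proves (\ref{spec}). The ground state has $\mathbf n=(1,\dots,1)$. As in \cite{OJ}, each invariant polynomial in the momenta acts on $\psi_{\mathbf n}$ as a scalar. $\square$

The second degree of freedom of the wedge cannot be removed, even by allowing arbitrary two-body planes of contact $ax_i+bx_j={\rm const}$, hard or penetrable.

\begin{theorem}\label{nogo}
Suppose that each body has one coordinate, the kinetic energy is $\sum p_i^2/2m_i$, and each plane of contact involves at most two coordinates. If the linear reflections parallel to these planes generate a finite group, then none of its irreducible factors has type $E_6$, $E_7$ or $E_8$.
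\end{theorem}

\textit{Proof}. Suppose there is such a factor. In mass-scaled coordinates it is generated by pairwise nonparallel roots, each with at most two nonzero components. Give them squared length $2$, so that their mutual products are $0$ or $\pm1$.

Suppose that two nonorthogonal generators $\alpha,\beta$ have the same support $\{i,j\}$. By irreducibility, some generator $\eta$ is neither in their plane nor orthogonal to it. Its support meets $\{i,j\}$ in exactly one index, say $i$, so $\eta\cdot\alpha$ and $\eta\cdot\beta$ are $\pm1$. The root $s_\alpha\beta=\beta\mp\alpha$ has an even product with $\eta$, hence is orthogonal to $\eta$. It is therefore supported on $j$ alone. Replace $\beta$ by this root, which does not change the group. Repeating this and discarding duplicates, we may assume that generators with the same support are orthogonal.

Now replace every nonzero component of every generator by its sign. If a generator has only one nonzero component, also add a new orthogonal unit vector used for no other generator. This leaves the Gram matrix unchanged, and all generators now have the form $\pm e_i\pm e_j$. So the root system embeds in some $D_n$. But every irreducible subsystem of $D_n$ has type $A$ or $D$, a contradiction. $\square$

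\medskip
\textit{Summary and outlook}.---
For connected systems with contact interactions in a hard-wall box, a Bethe ground state, or a single additional integral of motion, already implies complete solvability. With unequal masses this happens only for $3:1$ and $6:2:1:3$. The three remaining exceptional affine groups are realized once a single body is allowed to move in a plane.

At finite coupling, the ground state in Theorem~\ref{main} cannot be replaced by an arbitrary eigenstate: for equal masses, the free-fermion determinants are Bethe states whatever the couplings are. We have not decided whether isolated excited Bethe states can occur at finite coupling for unequal masses outside the list. The systems of Theorem~\ref{E} are mechanical models, and we do not know of an implementation with cold atoms.

\end{document}
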